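\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\L}{\Lambda}
\newcommand{\X}{\mathcal X}
\newcommand{\St}{\mathcal S}
\newcommand{\ainf}{A_{\infty}}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\dege}{\leq_{\operatorname{deg}}}
\newcommand{\Gl}{\operatorname{\mathsf{GL}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ini}{\operatorname{in}}
\renewcommand{\mod}{\operatorname{mod}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}

\title{Degeneration of strings and bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 14L30, 16E35}
\keywords{Degeneration, String algebras, Gentle algebras, A-infinity
modules, Bruhat order}

\begin{document}

\begin{abstract}
We determine the closures of the families of strings and bands in the
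module varieties of any string algebra, and in the varieties of
$\ainf$-modules over any gentle algebra. Each closure is a union of
families. The inclusions are given by the Bruhat order on partial
permutation matrices, up to renumbering a basis. In particular we find
all degenerations of an arbitrary direct sum of strings. An example
shows that dimensions of Hom spaces do not determine these
degenerations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\L$ be a finite dimensional algebra over an algebraically closed
field $k$ of any characteristic. By Riedtmann \cite{R} and Zwara
\cite{Z2}, a module $M$ degenerates to a module $N$ if and only if
there is an exact sequence $0\to Z\to M\oplus Z\to N\to 0$. Jensen,
Madsen and Su \cite{JMS} proved the corresponding statement for the
derived category, using varieties of $\ainf$-modules with fixed
homology dimensions. Both criteria involve an unknown object $Z$, and
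leave the problem of finding which degenerations actually occur.

This problem is solved by comparing dimensions of Hom spaces for
algebras of finite representation type \cite{Z1} and for tame quivers
\cite{Bo}. For derived categories of Dynkin quivers see \cite{CY}. The
next natural cases are modules over string algebras \cite{GP,BR} and
derived categories of gentle algebras \cite{BM}. Here every object is a
direct sum of strings and bands, but degenerations have been understood
only in part, even for pairs of nilpotent matrices with $xy=yx=0$, an
example raised by Kraft \cite{Kr}. Irreducible components were found by
Schr\"oer \cite{S} in that example, and are described in \cite{GLS} for
gentle algebras. Marquardt \cite{M1} studied closures of families of
strings and bands over gentle algebras. She gave a necessary condition
for inclusion, a version of the Hom order, and sufficient conditions by
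local changes of the strings and bands; see also \cite{M2}.

We give a necessary and sufficient condition. The \emph{type} of an
object records its strings and primitive bands with their
multiplicities, and forgets the band parameters. Let $\St_\sigma$ be
the set of points of type $\sigma$. A \emph{numbering} of a type
presents it by partial permutation matrices, and numberings are
compared in the Bruhat order. A simple sorting procedure singles out
one numbering $\pi_\sigma$ of each type $\sigma$.

\begin{thm2}
Consider a variety of representations of a string algebra, or a variety
of $\ainf$-modules with fixed dimension vectors in homology over a
gentle algebra. For two types $\sigma$ and $\tau$ the following are
equivalent.
\begin{itemize}
\item[(a)] $\St_\tau$ meets $\overline{\St_\sigma}$.
\item[(b)] $\St_\tau\subseteq\overline{\St_\sigma}$.
\item[(c)] $\tau$ has a numbering $\pi$ with $\pi\leq\pi_\sigma$.
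\end{itemize}
\end{thm2}

If $M$ is a direct sum of strings, then $\St_\sigma$ is the orbit of
$M$. So the theorem gives every degeneration of $M$, and decides for
every $N$ in the variety whether the sequence of Riedtmann and Zwara,
or the triangle of \cite{JMS}, exists. The answer depends neither on
the field nor on the band parameters of $N$. It cannot be replaced by
the Hom order: we find direct sums of string modules $M$ and $N$ over a
gentle algebra such that $M^2$ degenerates to $N^2$, while $M$ does not
degenerate to $N$. If $M$ has band summands, the theorem describes the
closure of the family containing $M$. We do not determine the closure
of the single orbit in that case.

The form of the answer is modelled on the closure relations for
$F$-zips, $G$-stable pieces and zip data, due to Wedhorn \cite{W}, He
\cite{He} and Pink, Wedhorn and Ziegler \cite{PWZ}; see also \cite{LY}.
For general linear groups, zip data concern invertible matrices in
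which each block of rows is tied to a block of columns. Here we need
matrices of varying rank, and blocks tied in arbitrary pairs. We also
use canonical filtrations in the manner of \cite{GP,Be,O}, and the
method of Boos and Reineke \cite{BoR} for Borel orbits. The main new
step is to degenerate an arbitrary flag to one adapted to the strings
and bands. No single torus is used for this. We use a different torus
for each arrow, and make the limits agree by means of a bi-invariant
order on a free group.

In section 1 we define a class of varieties which covers both cases of
the theorem, together with types and numberings. Section 2 recalls what
we need about Borel orbits. In section 3 we partition the varieties by
type, and in section 4 we characterise the closures. Section 5 applies
this to modules and $\ainf$-modules. Section 6 contains examples.

\section{Glued complexes}\label{defi}

\subsection{The variety}

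Fix the following data.
\begin{itemize}
\item[(i)] A finite set of \emph{blocks}. Each block $b$ has a vector
space $V_b$ of dimension $d_b\geq 1$, and two \emph{sides}.
\item[(ii)] A partition of the set of all sides into linearly ordered
subsets, called \emph{boxes}.
\item[(iii)] An injective map $c\mapsto c^+$ from a subset of the set
of boxes to the set of boxes. We allow $c^+=c$.
\end{itemize}
For a side $h$ of $b$, let $V_h$ be a copy of $V_b$. For a box $c$ put
$W_c=\bigoplus_{h\in c}V_h$ and $n_c=\dim W_c$. The sums over initial
segments of $c$ form a filtration of $W_c$.

Let $\X$ be the variety of families $\delta=(\delta_c\colon W_c\to
W_{c^+})$ of linear maps in which consecutive maps compose to zero. We
view $\delta$ as an endomorphism of $\bigoplus_c W_c$ with
$\delta^2=0$, which vanishes on $W_c$ when $c^+$ is undefined. The
group $G=\prod_c\Gl(W_c)$ acts on $\X$ by conjugation. Let $E\subseteq
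G$ consist of the elements which preserve the filtrations and, for each
block $b$, induce the same automorphism of $V_b$ on its two sides. This
is a connected group containing $\prod_b\Gl(V_b)$. We study its action
on $\X$.

\subsection{Diagrams and types}

A \emph{diagram} consists of finitely many \emph{dots} and
\emph{links}. Each dot $x$ belongs to a block and has a multiplicity
$m(x)\geq1$, and the multiplicities in $b$ add up to $d_b$. A
\emph{slot} is a pair $(x,h)$ where $h$ is a side of the block of $x$.
It lies in the box containing $h$. A link $s\to t$ joins a slot $s$ in
a box $c$ to a slot $t\neq s$ in $c^+$, and their dots must have equal
multiplicity. We call $s$ a \emph{source} and $t$ a \emph{target}. No
slot belongs to two links.

Regard the slots as vertices of a graph whose edges are the dots and
the links. Its components are paths and cycles, called \emph{strings}
and \emph{bands}.

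A point $\delta\in\X$ has \emph{shape} $D$ if there are decompositions
$V_b=\bigoplus_x V_x$, indexed by the dots of $D$ in $b$, with $\dim
V_x=m(x)$ and the following property. For a slot $s=(x,h)$ let $W_s$ be
the copy of $V_x$ in $V_h$. Then $\delta$ maps $W_s$ isomorphically
onto $W_t$ for each link $s\to t$, and $\delta W_s=0$ if $s$ is not a
source.

Let $\parallel$ be the coarsest equivalence relation on the dots of
each block with the following property. If $x\parallel y$ and $h$ is a
side of their block, then $(x,h)$ and $(y,h)$ are both unlinked, both
sources or both targets; and in the last two cases the other ends of
the links are slots $(x',h')$ and $(y',h')$ on a common side $h'$, with
$x'\parallel y'$. We call such dots \emph{parallel}. A \emph{type} is a
diagram in which distinct dots are not parallel, taken up to
isomorphism. So in a type no string or band is repeated, and the bands
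are primitive.

Merging the parallel dots of a diagram $D$ and adding their
multiplicities gives the \emph{type of $D$}. A point of shape $D$ also
has the type of $D$ as a shape. For a type $\sigma$ let $\St_\sigma$ be
the set of $E$-conjugates of points of shape $\sigma$. It is
irreducible and constructible. By a change of bases, all links of a
string, and all links but one of a band, become identity matrices. The
remaining matrix on a band is its \emph{monodromy}. In particular
$\St_\sigma$ is one orbit if $\sigma$ has no bands.

\subsection{Numberings}

A \emph{numbered diagram} is a diagram $\pi$ with all multiplicities
equal to $1$, in which the dots of each block $b$ are numbered
$1,\dots,d_b$. It is a \emph{numbering} of its type. Order the slots of
a box first by their sides and then by the numbers of their dots. The
links from $c$ to $c^+$ then form a partial permutation matrix. For
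$0\leq i\leq n_c$ and $0\leq j\leq n_{c^+}$ put
$$r_\pi(c,i,j)=\#\{\text{links from a position $\leq i$ in $c$ to a
position $>j$ in $c^+$}\}.$$
We write $\pi\leq\pi'$ if $r_\pi\leq r_{\pi'}$ everywhere. This is the
Bruhat order on each of the partial permutation matrices.

A \emph{word} $\omega$ for a type $\tau$ is, for each block, a list of
its dots in which $x$ occurs $m(x)$ times. It defines a numbering
$\pi(\omega)$ of $\tau$. The dots of $\pi(\omega)$ are the positions in
the lists. Each link $(x,h)\to(y,h')$ of $\tau$ is replaced by links
from the $a$th occurrence of $x$ to the $a$th occurrence of $y$, for
$1\leq a\leq m(x)$.

\subsection{Sorting}

We sort a diagram by refining an ordered partition of the dots of each
block. At the start each block is a single class. At any stage, slots
of a box are compared first by their sides and then by the classes of
their dots.

To \emph{sort at a side} $h$, split each class of the block of $h$
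according to the slots of its dots on $h$. Targets come first, then
unlinked slots, then sources. Two targets, or two sources, are compared
through the other ends of their links.

Fix an enumeration of the sides, and run through it repeatedly until
nothing changes. By induction, parallel dots are never separated. The
final partition has the property defining $\parallel$. So the final
classes are the classes of parallel dots, and sorting a diagram amounts
to sorting its type.

For a type $\sigma$ we obtain a linear order on the dots of each block,
the \emph{sorted order}. Let $\omega$ list the dots in this order, each
$x$ repeated $m(x)$ times, and put $\pi_\sigma=\pi(\omega)$. Our
results hold for every choice of the enumeration.

\section{Borel orbits}\label{borel}

By a \emph{flag} $F$ we mean a complete flag in each $V_b$. It refines
the filtration of $W_c$ to a complete flag $(F_{c,i})_i$. For
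$\delta\in\X$ put
$$r(\delta,F)(c,i,j)=\operatorname{rank}\bigl(\delta\colon F_{c,i}\to
W_{c^+}/F_{c^+,j}\bigr).$$
The group $E$ acts transitively on flags, and
$r(g\cdot\delta,gF)=r(\delta,F)$ for $g\in E$.

Fix ordered bases of the $V_b$. Let $F^\circ$ be the standard flag, and
let $B\subseteq G$ be the stabiliser of all the $F^\circ_{c,i}$. Note
that $B$ acts independently on the two sides of a block, so it need not
lie in $E$. A numbered diagram $\pi$ gives a point $\delta_\pi\in\X$
with entries $0$ and $1$, and $r(\delta_\pi,F^\circ)=r_\pi$.

The next result is a graded version of \cite{BoR}, and we follow the
proof given there.

\begin{prop}\label{schubert}
Every $B$-orbit in $\X$ contains a point $\delta_\pi$, and
$$\overline{B\cdot\delta_\pi}=\{\delta\in\X\mid r(\delta,F^\circ)\leq
r_\pi\}.$$
\end{prop}

\begin{proof}
Consider the quiver with vertices $(c,i)$ for $1\leq i\leq n_c$, and
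arrows $\iota\colon(c,i)\to(c,i+1)$ and $\partial\colon(c,n_c)\to
(c^+,n_{c^+})$. Let $\Gamma$ be its algebra with relations
$\partial\partial=0$. A point $\delta$ gives a $\Gamma$-module
$M(\delta)$ on the spaces $F^\circ_{c,i}$. Among representations with
these dimensions, those in which every $\iota$ is injective form an
open set. This set is a homogeneous bundle with fibre $\X$ and
structure group $B$. Hence its orbits and their closures correspond to
those of $B$ in $\X$.

The algebra $\Gamma$ is a string algebra without bands, and its strings
have the form $\iota^a$ or $\iota^{-a'}\partial\iota^a$. By \cite{BR}
it has finite representation type, with three kinds of indecomposable
modules.
\begin{itemize}
\item[(i)] $A(c,i)$, generated by a vector at $(c,i)$ whose image at
$(c,n_c)$ is non-zero and killed by $\partial$.
\item[(ii)] $A(c,i,j)$, generated by vectors at $(c,i)$ and $(c^+,j)$
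whose images $v$ at $(c,n_c)$ and $w$ at $(c^+,n_{c^+})$ satisfy
$\partial v=w\neq0$.
\item[(iii)] Modules which vanish at all vertices $(c,n_c)$.
\end{itemize}
Modules of the third kind have no non-zero maps to $M(\delta)$. So
$M(\delta)$ is a sum of modules of the first two kinds, which gives the
first claim. Moreover
\begin{align*}
\dim\Hom(A(c,i),M(\delta))&=i-r(\delta,F^\circ)(c,i,0),\\
\dim\Hom(A(c,i,j),M(\delta))&=i-r(\delta,F^\circ)(c,i,j),
\end{align*}
where the rank is $0$ if $c^+$ is undefined. Over an algebra of finite
representation type, a module $M$ degenerates to a module $N$ of the
same dimension vector if and only if $\dim\Hom(A,M)\leq\dim\Hom(A,N)$
for all modules $A$ \cite{Z1}. The second claim follows.
\end{proof}

\section{The partition by type}\label{types}

We first show that in the sorted order, changing bases independently on
the two sides of the blocks does not change the type.

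\begin{lem}\label{absorb}
Let $\sigma$ be a type, and let $\delta$ have shape $\sigma$ for
decompositions $V_b=\bigoplus V_x$. Order the slots of each box using
the sorted order. Let $P\subseteq G$ be the stabiliser of all the
subspaces $\bigoplus_{s\leq t}W_s$. Then
$P\cdot\delta\subseteq\St_\sigma$.
\end{lem}

\begin{proof}
Write $P=UL$, where $L=\prod_s\Gl(W_s)$ and $U=1+\mathfrak u$. Here
$\mathfrak u$ is the sum of the spaces $\Hom(W_t,W_s)$ over pairs $s<t$
in a common box. Every point of $L\cdot\delta$ has shape $\sigma$ for
the same decompositions. So it suffices to prove $U\cdot\delta=(U\cap
E)\cdot\delta$.

Taking the difference between the components on the two sides of each
block gives a linear map
$$\Delta\colon\mathfrak u\to\bigoplus_b\bigoplus_{x<y\text{ in }b}
\Hom(V_y,V_x),$$
and $U\cap E=1+\ker\Delta$. Let $\mathfrak z$ be the centraliser of
$\delta$ in $\mathfrak u$. We show that $\Delta(\mathfrak z)$ contains
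each $\Hom(V_y,V_x)$, by induction on the step at which $x$ and $y$
were separated.

Suppose this step was a sorting at $h$. Put $s=(x,h)$ and $t=(y,h)$,
and let $f\in\Hom(W_t,W_s)$. There are two cases.

In the first case $s$ is not a source and $t$ is not a target. Then
$\delta f=0=f\delta$, so $f\in\mathfrak z$.

In the second case $s$ and $t$ are both sources or both targets, and
the other ends $s'$ and $t'$ of their links satisfied $s'<t'$ before
this step. Let $f'\in\Hom(W_{t'},W_{s'})$ correspond to $f$ under the
isomorphisms given by $\delta$. Then $f+f'\in\mathfrak z$. If $s'$ and
$t'$ lie on different sides, then $\Delta(f')=0$. Otherwise their dots
were separated earlier, and $\Delta(f')\in\Delta(\mathfrak z)$ by
induction. In either event $\Delta(f)\in\Delta(\mathfrak z)$.

Thus $\mathfrak u=\ker\Delta+\mathfrak z$. The stabiliser of $\delta$
in $U$ is $1+\mathfrak z$, so the orbits of $\delta$ under $U$ and
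$U\cap E$ have the same dimension. The first is irreducible. The second
is closed, being an orbit of a unipotent group on an affine variety.
Hence they are equal.
\end{proof}

We can now recover the classification by strings and bands in the form
that we need.

\begin{prop}\label{partition}
The variety $\X$ is the disjoint union of the sets $\St_\sigma$.
\end{prop}

\begin{proof}
We attach to $\delta\in\X$ a partial flag in each $V_b$, starting from
the trivial ones. At any stage the partial flags refine the filtrations
of the $W_c$. For a box $c$, let $A_1\subset\dots\subset A_p$ be the
refined filtration for the box preceding $c$, and
$A'_1\subset\dots\subset A'_q$ the one for $c^+$. In $W_c$ we have the
chain
\begin{equation}\label{chain}
\delta A_1\subseteq\dots\subseteq\delta A_p\subseteq\ker\delta_c
\subseteq\delta_c^{-1}A'_1\subseteq\dots\subseteq\delta_c^{-1}A'_q,
\end{equation}
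where terms belonging to a missing box are left out. Let $h\in c$ be a
side of $b$. Each successive quotient of the partial flag in $V_b$ is a
subquotient of $W_c$, so \eqref{chain} induces a filtration on it. We
refine the partial flag by these filtrations. Do this for the sides in
the order used for sorting, until nothing changes. The construction is
$E$-equivariant.

If $\delta$ has shape $D$, then all these subspaces are sums of spaces
$V_x$ or $W_s$, and the construction is exactly the sorting of $D$.
Suppose $D$ is a type. Then the successive quotients of the final
partial flags are the $V_x$, and the chains \eqref{chain} determine the
links. So $D$ is determined by the orbit of $\delta$. This proves that
the sets $\St_\sigma$ are disjoint.

Now let $\delta$ be arbitrary. After conjugating by $E$, we may assume
that its final partial flags consist of members of $F^\circ$. By
Proposition \ref{schubert} we have $\delta=g\cdot\delta_\pi$ for some
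$g\in B$ and some $\pi$.

We claim that $\delta$ and $\delta_\pi$ have the same partial flags at
every stage. Suppose this holds at one stage. The refined filtrations
of the $W_c$ are then $B$-stable, so $g$ carries the chain
\eqref{chain} for $\delta_\pi$ to the chain for $\delta$. At the next
step, the filtrations induced by the latter chain come from members of
$F^\circ$. They are therefore fixed by $g$, and equal the filtrations
induced by the former chain. This proves the claim.

Let $\sigma$ be the type of $\pi$. By the claim, sorting $\pi$ produces
partial flags consisting of members of $F^\circ$. So the group $P$ of
Lemma \ref{absorb}, for the point $\delta_\pi$ of shape $\sigma$,
contains $B$. Hence $\delta\in\St_\sigma$.
\end{proof}

\section{Characterisation of closure}\label{closure}

Throughout this section $\tau$ is a type. We first order its slots in a
way that is compatible with all dots and links at once. The sorted
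order does not have this property in general.

\begin{lem}\label{order}
There is a linear order $\prec$ on the slots of $\tau$ in each box with
the following properties.
\begin{itemize}
\item[(i)] The two sides of a block induce the same order on its dots.
\item[(ii)] If $s\to s'$ and $t\to t'$ are links from $c$ to $c^+$,
then $s\prec t$ if and only if $s'\prec t'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi$ be the free group with one generator for each block, and one
for each box $c$ for which $c^+$ is defined. A free group has a linear
order which is invariant under both left and right multiplication
\cite{N}. Fix such an order on $\Phi$.

Label a dot by the generator of its block, directed from the first side
to the second. Label a link from $c$ to $c^+$ by the generator of $c$,
directed from source to target. A walk in the graph of $\tau$ then
spells an element of $\Phi$. Dots and links alternate along a string or
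a band, so walks without backtracking spell reduced words.

Choose an end of each string and an orientation of each band. For a
slot $s$ on a string, let $g_s\in\Phi$ be spelled by the path from $s$
to the chosen end. For a slot $s$ on a band, let $g_s$ be spelled by
going once around the band from $s$.

Distinct slots $s$ and $t$ of one component have $g_s\neq g_t$. On a
string the two reduced words have different lengths. On a band,
equality would mean that the rotation taking $s$ to $t$ preserves all
labels and their directions. It would then preserve sides, and the dots
of $s$ and $t$ would be distinct and parallel. This is impossible in a
type.

Enumerate the components. Order the slots $s$ of a box first by their
components, and then by the elements $g_s$. Suppose that $s$ and $t$
are joined to $s'$ and $t'$ by edges which both spell $e$. Then $s'$
and $t'$ lie in the same components as $s$ and $t$. On a string we have
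$g_s=eg_{s'}$, and on a band $g_s=eg_{s'}e^{-1}$, and likewise for $t$.
Both operations preserve the order of $\Phi$. So $s\prec t$ if and only
if $s'\prec t'$. Applied to dots this gives (i), and applied to links
it gives (ii).
\end{proof}

Let $\delta$ have shape $\tau$ for decompositions $V_b=\bigoplus V_x$.
Call a flag \emph{split} if each of its members is the sum of its
intersections with the $V_x$. A split flag is given by a complete flag
in each $V_x$ and a word for $\tau$. The word records which $V_x$
contributes at each step.

\begin{lem}\label{initial}
For every flag $F$ there is a split flag $F'$ with $r(\delta,F')\leq
r(\delta,F)$.
\end{lem}

\begin{proof}
Use the order $\prec$ of Lemma \ref{order}, which by (i) also orders
the dots of each block. For a subspace $A\subseteq V_b$, let $\ini(A)$
be the sum over $x$ of the projections to $V_x$ of
$A\cap\bigoplus_{y\succeq x}V_y$. Let $\lambda$ be a one-parameter
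group acting on the $V_x$ with weights strictly increasing for $\prec$.
Then $\lim_{z\to0}\lambda(z)A=\ini(A)$, whatever these weights are.
Applying $\ini$ to the members of $F$ gives a split flag $F'$.

Fix a box $c$ for which $c^+$ is defined. By Lemma \ref{order}(ii), the
links from $c$ to $c^+$ form an order preserving partial bijection. So
we can choose strictly increasing integer weights on the slots of $c$,
and on the slots of $c^+$, which agree at the two ends of each of these
links. If $c^+=c$, we choose two separate systems of weights. We obtain
one-parameter groups $\lambda$ on $W_c$ and $\lambda'$ on $W_{c^+}$
with
$$\lambda'(z)\delta_c=\delta_c\lambda(z).$$
Hence for $z\neq0$ the map $\lambda(z)F_{c,i}\to
W_{c^+}/\lambda'(z)F_{c^+,j}$ induced by $\delta$ has rank
$r(\delta,F)(c,i,j)$.

The space $F_{c,i}$ is a sum of whole sides $V_h$ and one member of $F$
placed on the next side. So $\lambda(z)F_{c,i}$ tends to $F'_{c,i}$ as
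$z\to0$. Likewise $\lambda'(z)F_{c^+,j}$ tends to $F'_{c^+,j}$. The
rank cannot increase in the limit. Since $F'$ does not depend on $c$ or
on the weights, the lemma follows.
\end{proof}

\begin{lem}\label{split}
Let $\omega$ be a word for $\tau$. Then $r(\delta,F)\geq
r_{\pi(\omega)}$ for every split flag $F$ with word $\omega$, and
equality holds for some such flag.
\end{lem}

\begin{proof}
For a split flag, $r(\delta,F)(c,i,j)$ is the sum over the links $s\to
t$ from $c$ to $c^+$ of the ranks of the maps
$$F_{c,i}\cap W_s\to W_t/(F_{c^+,j}\cap W_t).$$
The dimensions $a$ and $a'$ of the two intersections depend only on
$\omega$. Since $\delta\colon W_s\to W_t$ is invertible, the rank is at
least $\max(0,a-a')$. These lower bounds add up to
$r_{\pi(\omega)}(c,i,j)$.

Equality holds if, for each link $s\to t$, the map $\delta$ carries the
complete flag in $W_s$ to that in $W_t$. On a string, choose any
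complete flag at one dot and transport it along the links. On a band do
the same, starting with a complete flag stable under the monodromy. One
exists because $k$ is algebraically closed.
\end{proof}

For a numbered diagram $\pi$, put
$$\mathcal Z_\pi=\{\delta\in\X\mid r(\delta,F)\leq r_\pi\text{ for some
flag }F\}.$$
This set is $E$-stable. It is closed because the variety of flags is
projective.

\begin{prop}\label{straight}
A point $\delta\in\St_\tau$ lies in $\mathcal Z_\pi$ if and only if
$\tau$ has a numbering $\pi'\leq\pi$.
\end{prop}

\begin{proof}
We may assume that $\delta$ has shape $\tau$. Suppose $r(\delta,F)\leq
r_\pi$. By Lemma \ref{initial} we can take $F$ to be split, say with
word $\omega$. Then $\pi(\omega)\leq\pi$ by Lemma \ref{split}.

Conversely, let $\pi'\leq\pi$ be a numbering of $\tau$. The point
$\delta_{\pi'}$ has shape $\tau$, with the $V_x$ spanned by the classes
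of parallel dots. The flag $F^\circ$ is split for this decomposition,
say with word $\omega$. Lemma \ref{split} applied to $\delta_{\pi'}$
gives $r_{\pi(\omega)}\leq r_{\pi'}$. The same lemma applied to
$\delta$ gives a flag $F$ with $r(\delta,F)=r_{\pi(\omega)}\leq r_\pi$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every type $\sigma$ we have $\overline{\St_\sigma}=\mathcal
Z_{\pi_\sigma}$. This set is the union of the $\St_\tau$ over all types
$\tau$ which have a numbering $\pi\leq\pi_\sigma$.
\end{thm}

\begin{proof}
By Proposition \ref{straight}, the closed set $\mathcal Z_{\pi_\sigma}$
contains $\St_\sigma$. For the other inclusion, transitivity of $E$ on
flags and Proposition \ref{schubert} give
$$\mathcal Z_{\pi_\sigma}=E\cdot\overline{B\cdot\delta_{\pi_\sigma}}.$$
The dots of $\pi_\sigma$ are numbered in the sorted order. So $B$ is
contained in the group $P$ of Lemma \ref{absorb}, and
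$B\cdot\delta_{\pi_\sigma}\subseteq\St_\sigma$. Hence $\mathcal
Z_{\pi_\sigma}\subseteq\overline{\St_\sigma}$. The second statement
follows from Propositions \ref{partition} and \ref{straight}.
\end{proof}

\begin{cor}
The sets $\St_\sigma$ are locally closed and form a stratification of
$\X$. Their closure order does not depend on $k$.
\end{cor}

\begin{proof}
Disjoint irreducible constructible sets have different closures. So
$\overline{\St_\sigma}\setminus\St_\sigma$ is the union of the closures
of the finitely many other $\St_\tau$ in $\overline{\St_\sigma}$. The
criterion in Theorem \ref{main} does not involve $k$.
\end{proof}

\section{Modules and A-infinity modules}\label{appl}

We now deduce the theorem of the introduction. Let $\L=kQ/I$, where $I$
is an admissible ideal generated by paths. Recall that $\L$ is a
\emph{string algebra} if at most two arrows start and at most two
arrows end at each vertex, and each arrow has a non-zero product with
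at most one arrow on its left and at most one on its right. It is
\emph{gentle} if moreover $I$ is generated by paths of length two, and
each arrow forms such a relation with at most one arrow on its left and
at most one on its right.

For a string algebra we can give each vertex two sides, and assign the
start and the end of each arrow to sides, so that the following hold
(compare \cite{BR}).
\begin{itemize}
\item[(i)] At most one arrow starts, and at most one ends, on each
side.
\item[(ii)] If $\alpha$ ends and $\beta$ starts on the same side, then
$\beta\alpha\in I$.
\end{itemize}
For a gentle algebra we can arrange that the paths in (ii) are exactly
the relations of length two. Write $\varphi(h)=h'$ if an arrow starts
on $h$ and ends on $h'$.

\subsection{Modules over string algebras}

Fix a dimension vector $\underline e$. Take as blocks the vertices $i$
in its support, with $\dim V_i=e_i$. Let each side be a box by itself,
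and put $h^+=\varphi(h)$ when this is a side of a block. Then
$E=\prod_i\Gl(V_i)$, and $\X$ is the variety of representations of $Q$
on which the paths in (ii) vanish.

The variety $\Rep(\L,\underline e)$ is closed in $\X$. A path vanishes
on a point of $\St_\sigma$ exactly when $\sigma$ has no chain of links
following that path. So $\Rep(\L,\underline e)$ is a union of strata.
A string of multiplicity $m$ gives $m$ copies of a string module. A
band gives a direct sum of band modules, one for each Jordan block of
its monodromy. Theorem \ref{main} therefore proves the theorem of the
introduction for modules. Together with \cite{R,Z2} it gives the
following.

\begin{thm}\label{modules}
Let $\L$ be a string algebra, and let $M,N\in\Rep(\L,\underline e)$
have types $\sigma$ and $\tau$. Suppose $M$ is a direct sum of string
modules. Then the following are equivalent.
\begin{itemize}
\item[(a)] $M\dege N$.
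\item[(b)] There is an exact sequence $0\to Z\to M\oplus Z\to N\to0$ of
finite dimensional modules.
\item[(c)] $\tau$ has a numbering $\pi\leq\pi_\sigma$.
\end{itemize}
\end{thm}

\subsection{A-infinity modules over gentle algebras}

Let $\L$ be gentle. Put $R=k^{Q_0}$ and let $J$ be the radical of $\L$.
Fix a finite dimensional graded $R$-module $V=\bigoplus_{i,p}V_i^p$,
with sequence of dimension vectors $\underline e$. We use the variety
$\Rep_\infty(\L,\underline e)$ of \cite[4.1]{JMS}. Its points are the
families of $R$-linear maps
$$m_{n+1}\colon J^{\otimes_R n}\otimes_R V\to V,\qquad n\geq1,$$
of degree $1-n$ which satisfy the $\ainf$-relations. The group
$\mathcal G_Q$ consists of the families $(f_{n+1})_{n\geq0}$ of such
maps of degree $-n$ with $f_1$ invertible. Its orbits are the
isomorphism classes of objects of $\Db(\mod\L)$ whose homology has
dimension vectors $\underline e$.

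Extend $\varphi$ to a permutation of a larger set $\widehat H$, by
prolonging each maximal non-cyclic chain of sides indefinitely in both
directions. Take as blocks the pairs $(i,p)$ with $V_i^p\neq0$. Their
sides are the pairs $(h,p)$ with $h$ a side of $i$. For $c\in\widehat
H$, let the box $c$ consist of the sides $(h,p)$ with $\varphi^p(h)=c$,
ordered by $p$. Put $c^+=\varphi(c)$, and discard the empty boxes.

Let $\X'\subseteq\X$ consist of the points with no non-zero component
from a side $(h,p)$ to a side $(h',p')$ with $p'>p$. It is closed and
$E$-stable. It is a union of strata, since the condition can be read
off from the links.

Call a path $\alpha_n\cdots\alpha_1$ \emph{forbidden} if all
$\alpha_{l+1}\alpha_l$ lie in $I$. A component of $\delta\in\X'$ from
$(h,p)$ to $(h',p')$ has $h'=\varphi^n(h)$ with $n=p+1-p'\geq1$. So it
belongs to a unique forbidden path of length $n$, and has the degree of
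$m_{n+1}(\alpha_n,\dots,\alpha_1,-)$. In the same way the components of
an element of $E$ correspond to the maps $f_1$ and
$f_{n+1}(\alpha_n,\dots,\alpha_1,-)$ for forbidden paths.

\begin{lem}\label{koszul}
Restriction to forbidden paths defines, up to signs, a morphism
$q\colon\Rep_\infty(\L,\underline e)\to\X'$. It has a section which is
a morphism of varieties, and the $\mathcal G_Q$-orbits are the inverse
images of the $E$-orbits. In particular
$\overline{q^{-1}(S)}=q^{-1}(\overline S)$ for every $E$-stable
$S\subseteq\X'$.
\end{lem}

\begin{proof}
We use the usual obstruction argument for Maurer--Cartan elements, as
in \cite{GM}. Let
$$\mathfrak g=\prod_{n\geq0}\Hom_R(J^{\otimes_R n}\otimes_R V,V)$$
be the convolution dg algebra of the reduced bar construction of $\L$,
in which a map of degree $l$ on the $n$th factor has total degree
$l+n$. Each $\mathfrak g^l$ is finite dimensional, since $V$ is
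bounded. Path length gives a second grading, called the weight. With
the usual signs, $\Rep_\infty(\L,\underline e)$ is the set of
$x\in\mathfrak g^1$ of positive weight with $dx+x^2=0$. The group
$\mathcal G_Q$ is the group of units of $\mathfrak g^0$, acting by
$g\cdot x=gxg^{-1}-(dg)g^{-1}$.

The trivial and the forbidden paths span a subcoalgebra of the bar
construction with zero differential. Its inclusion is a
quasi-isomorphism, because quadratic monomial algebras are Koszul
\cite{P}. So restriction is a surjective quasi-isomorphism
$q\colon\mathfrak g\to\mathfrak h$ preserving weights, where $\mathfrak
h$ has zero differential. Multiplication in $\mathfrak h$ composes maps
and concatenates paths, and it is zero unless the resulting path is
trivial or forbidden. Its signs are removed by rescaling components. By
the description before the lemma, the elements of square zero and
positive weight in $\mathfrak h^1$ form $\X'$, and the units of
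$\mathfrak h^0$ form $E$. The map $\mathcal G_Q\to E$ is surjective.

The kernel $\mathfrak k$ of $q$ has positive weight and is acyclic.
Choose a contraction $\kappa$ of $\mathfrak k$, and a linear section of
$q$, both preserving weights. Let $y\in\X'$, and lift it linearly to
$x\in\mathfrak g^1$. Then $\rho=dx+x^2$ lies in $\mathfrak k^2$ and
satisfies $d\rho=\rho x-x\rho$. If $\rho$ vanishes in weights less than
$n$, then its component $\rho_n$ is a cocycle. Replacing $x$ by
$x-\kappa\rho_n$ makes $\rho$ vanish in weight $n$ as well. After
finitely many steps we obtain a solution which depends polynomially on
$y$. This is the section.

Suppose two solutions $x$ and $x'$ have the same image, and agree in
weights less than $n$. Then $(x-x')_n$ is a cocycle in $\mathfrak k^1$,
so it equals $du$ for some $u\in\mathfrak k^0$ of weight $n$. Now
$(1+u)\cdot x$ has the same image and agrees with $x'$ in weights up to
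$n$. By induction each fibre of $q$ lies in one orbit. This proves the
statement about orbits.

Finally, $\overline{q^{-1}(S)}$ is $\mathcal G_Q$-stable and contains
the image of $\overline S$ under the section. So it contains
$q^{-1}(\overline S)$. The other inclusion holds by continuity.
\end{proof}

Define the type of $M\in\Rep_\infty(\L,\underline e)$ to be the type of
$q(M)$. Thus the strings and bands here are built from shifted simple
modules, and their links are the operations $m_{n+1}$ on forbidden
paths. Lemma \ref{koszul} and Theorem \ref{main} prove the theorem of
the introduction for $\ainf$-modules.

By \cite[4.2 and 5.5]{JMS}, a point $N$ lies in $\overline{\mathcal
G_Q\cdot M}$ if and only if there is a triangle as in (b) below. So we
obtain the derived counterpart of Theorem \ref{modules}.

\begin{thm}\label{derived}
Let $\L$ be gentle, and let $M,N\in\Rep_\infty(\L,\underline e)$ have
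types $\sigma$ and $\tau$. Suppose $\sigma$ has no bands. Then the
following are equivalent.
\begin{itemize}
\item[(a)] $M\dege N$.
\item[(b)] There is an exact triangle $Z\to M\oplus Z\to N\to Z[1]$ in
$\Db(\mod\L)$.
\item[(c)] $\tau$ has a numbering $\pi\leq\pi_\sigma$.
\end{itemize}
\end{thm}

\section{Examples}\label{ex}

For modules we write a numbered diagram by listing, for each arrow, the
pairs $(i,j)$ such that it maps dot $i$ to dot $j$.

\subsection{Example 1}

Let $\L=k[x,y]/(xy,x^3,y^3)$ and $M=\L/(y^2)$. This is a string module
with basis $1,x,x^2,y$. Sorting first at the side where $x$ starts
gives the order $y<x^2<x<1$. So $\pi_\sigma$ is
$$x\colon(4,3),(3,2),\qquad y\colon(4,1).$$
The numbered diagram
$$x\colon(4,3),(3,1),\qquad y\colon(4,1)$$
lies below $\pi_\sigma$. It consists of a band and an isolated dot.
Hence $M$ degenerates to $k\oplus\L/(y-\lambda x^2)$ for every
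$\lambda\neq0$.

\subsection{Example 2}

Let $\L$ be the gentle algebra with arrows $\alpha_i\colon i\to i+1$
for $1\leq i\leq4$, and relations $\alpha_2\alpha_1=0=\alpha_4\alpha_3$.
Consider complexes with homology $S_1\oplus S_3[1]\oplus S_5[2]$, where
the $S_i$ are simple. There are three blocks, each of dimension one.
The only possible links are the operations $m_3(\alpha_2,\alpha_1,-)$
and $m_3(\alpha_4,\alpha_3,-)$. Each type has one numbering, and the
order is inclusion of sets of links. This recovers the four orbits and
their degenerations in \cite[6.2]{JMS}.

\subsection{Example 3}

We show that the Hom order does not determine the degenerations between
direct sums of string modules. Let $\L$ be the gentle algebra with
quiver
$$1\xleftarrow{\ \alpha\ }2\xrightarrow{\ \beta\ }3
\xleftarrow{\ \gamma\ }4,$$
together with loops $\varepsilon$ at $1$ and $\eta$ at $4$, and
relations $\varepsilon^2=0=\eta^2$. Take dimension vector $(4,6,6,4)$.
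We consider three numbered diagrams. In all of them
\begin{gather*}
\varepsilon\colon(3,1),(4,2),\qquad\eta\colon(3,1),(4,2),\\
\alpha\colon(i+2,i),\qquad\gamma\colon(i,i)\qquad(1\leq i\leq4).
\end{gather*}
The arrow $\beta$ is given by
\begin{align*}
\pi&\colon(1,3),(2,5),(3,1),(4,6),(6,4),\\
\pi'&\colon(1,1),(2,4),(3,5),(6,6),\\
\pi''&\colon(1,2),(2,3),(4,5),(5,6).
\end{align*}
The diagram $\pi$ defines a direct sum $M$ of three string modules. The
diagrams $\pi'$ and $\pi''$ are numberings of one direct sum $N$ of
four string modules. Sorting at $\varepsilon$, $\eta$, the start of
$\alpha$, the end of $\gamma$, and then the remaining sides, shows that
$\pi=\pi_\sigma$ for the type $\sigma$ of $M$. Below, $r(i,j)$ refers
to the arrow $\beta$.

Suppose a numbering of $N$ lies below $\pi$. Its matrices for
$\varepsilon,\eta,\alpha,\gamma$ have the same ranks as those of $\pi$,
and the inequalities force them to be the same matrices. At vertex $2$
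it follows that the sources of $\beta$ are $1,2,3,6$ or $1,2,4,5$. Put
$a=1$ in the first case and $a=0$ in the second. At vertex $3$, the
links from $1$ and $2$ end in $\{2,3\}$ or in $\{1,4\}$. Put $b=1$ in
the first case and $b=0$ in the second. The other two links end in
$\{5,6\}$. The inequalities at $(3,1)$, $(3,3)$, $(5,1)$ and $(5,3)$
now read
$$1+a+b\leq2,\qquad1+a-b\leq1,\qquad3-a+b\leq3,\qquad3-a-b\leq2.$$
They give $a=b$ and $a+b=1$, which is impossible. So $M$ does not
degenerate to $N$.

The sorted numbering of $M^2$ interleaves two copies of $\pi$. Number
$N^2$ by giving dot $i$ of $\pi'$ the number $2i-1$, and dot $i$ of
$\pi''$ the number $2i$. Only $\beta$ needs to be compared. Put
$D'=r_\pi-r_{\pi'}$ and $D''=r_\pi-r_{\pi''}$. We need
$$D'(\lceil i/2\rceil,\lceil j/2\rceil)+
D''(\lfloor i/2\rfloor,\lfloor j/2\rfloor)\geq0$$
for all $i$ and $j$. Direct counting shows that the only negative
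values are $D'(3,3)=-1$ and $D''(5,1)=-1$. It also shows that $D''=1$
on $\{2,3\}\times\{2,3\}$ and $D'=1$ on $\{5,6\}\times\{1,2\}$. So the
inequalities hold, and $M^2\dege N^2$ by Theorem \ref{modules}. In
particular $\dim\Hom(A,M)\leq\dim\Hom(A,N)$ for every module $A$.

\subsection{Example 4}

Theorem \ref{modules} does not extend to all modules over special
biserial algebras. This is shown by Carlson's example, recorded in
\cite{R}. Let $\L=k[x,y]/(x^2,y^2)$ and $M_\lambda=\L/(x-\lambda y)$.
There is an exact sequence $0\to M_\lambda\to\L\to M_{-\lambda}\to0$,
so $\L$ degenerates to $M_\lambda\oplus M_{-\lambda}$. The orbit of
$\L$ has dimension $12$, and so does the family of all modules
$M_\lambda\oplus M_\mu$. Hence the orbit closure meets this family
without containing it.

\begin{thebibliography}{PWZ}

\bibitem[B\'e]{Be} R. B\'edard, \emph{On the Brauer liftings for
modular representations}, J. Algebra 93 (1985), 332--353.

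\bibitem[BM]{BM} V. Bekkert, H. A. Merklen, \emph{Indecomposables in
derived categories of gentle algebras}, Algebr. Represent. Theory 6
(2003), 285--302.

\bibitem[Bo]{Bo} K. Bongartz, \emph{Degenerations for representations
of tame quivers}, Ann. Sci. \'Ecole Norm. Sup. (4) 28 (1995), 647--668.

\bibitem[BoR]{BoR} M. Boos, M. Reineke, \emph{$B$-orbits of
$2$-nilpotent matrices and generalizations}, Highlights in Lie
algebraic methods, Progr. Math. 295, Birkh\"auser, 2012, 147--166.

\bibitem[BR]{BR} M. C. R. Butler, C. M. Ringel, \emph{Auslander--Reiten
sequences with few middle terms and applications to string algebras},
Comm. Algebra 15 (1987), 145--179.

\bibitem[CY]{CY} A. Contu, F. Yang, \emph{Degenerations in graded
quiver varieties and in derived categories of Dynkin quivers},
arXiv:2602.23939.

\bibitem[GLS]{GLS} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer,
\emph{Schemes of modules over gentle algebras and laminations of
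surfaces}, Selecta Math. (N.S.) 28 (2022), no. 8.

\bibitem[GP]{GP} I. M. Gelfand, V. A. Ponomarev, \emph{Indecomposable
representations of the Lorentz group}, Russian Math. Surveys 23 (1968),
no. 2, 1--58.

\bibitem[GM]{GM} W. M. Goldman, J. J. Millson, \emph{The deformation
theory of representations of fundamental groups of compact K\"ahler
manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[H]{He} X. He, \emph{The $G$-stable pieces of the wonderful
compactification}, Trans. Amer. Math. Soc. 359 (2007), 3005--3024.

\bibitem[JMS]{JMS} B. T. Jensen, D. Madsen, X. Su, \emph{Degeneration
of A-infinity modules}, Trans. Amer. Math. Soc. 361 (2009), 4125--4142.

\bibitem[K]{Kr} H. Kraft, \emph{Geometric methods in representation
theory}, Representations of algebras (Puebla, 1980), Lecture Notes in
Math. 944, Springer, 1982, 180--258.

\bibitem[LY]{LY} J.-H. Lu, M. Yakimov, \emph{Partitions of the
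wonderful group compactification}, Transform. Groups 12 (2007),
695--723.

\bibitem[M1]{M1} J. Marquardt, \emph{Degenerations of families of bands
and strings for gentle algebras}, preprint.

\bibitem[M2]{M2} J. Marquardt, \emph{Degenerations of chain complexes},
arXiv:2609.28051.

\bibitem[N]{N} B. H. Neumann, \emph{On ordered groups}, Amer. J. Math.
71 (1949), 1--18.

\bibitem[O]{O} F. Oort, \emph{A stratification of a moduli space of
abelian varieties}, Moduli of abelian varieties, Progr. Math. 195,
Birkh\"auser, 2001, 345--416.

\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn, P. Ziegler, \emph{Algebraic zip
data}, Doc. Math. 16 (2011), 253--300.

\bibitem[P]{P} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer.
Math. Soc. 152 (1970), 39--60.

\bibitem[R]{R} C. Riedtmann, \emph{Degenerations for representations of
quivers with relations}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986),
275--301.

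\bibitem[S]{S} J. Schr\"oer, \emph{Varieties of pairs of nilpotent
matrices annihilating each other}, Comment. Math. Helv. 79 (2004),
396--426.

\bibitem[W]{W} T. Wedhorn, \emph{Specialization of $F$-zips}, preprint,
2005.

\bibitem[Z1]{Z1} G. Zwara, \emph{Degenerations for modules over
representation-finite algebras}, Proc. Amer. Math. Soc. 127 (1999),
1313--1322.

\bibitem[Z2]{Z2} G. Zwara, \emph{Degenerations of finite dimensional
modules are given by extensions}, Compositio Math. 121 (2000),
205--218.

\end{thebibliography}
\end{document}
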